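# A Short Proof of the Average Case and Limit Theorems for Dual-Pivot Quicksort

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wild, Nebel and Neininger determined the expected numbers of comparisons, swaps, write accesses and Java Bytecodes of Yaroslavskiy's dual-pivot Quicksort, for every Insertionsort threshold. They also found limit laws, variances and a covariance. We give a short, self-contained proof of all these results.

Two weighted sums split the recurrence for the means into two first-order recurrences, both of which telescope. The centered cost is a sum of orthogonal terms, one for each recursive call, and we pass to the limit in this sum term by term. The variance constants follow by hand from one small covariance matrix. No generating functions, probability metrics, tail bounds or computer algebra are needed.

## 1 Introduction

The average cost of Quicksort was computed by Hoare [9] and refined to instruction counts by Sedgewick [17]. Régnier [13] showed that the normalized number of comparisons has a limit law, and Rösler [14] described this law by a fixed-point equation.

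Yaroslavskiy's variant with two pivots became part of Java 7. Wild and Nebel [18] showed that it needs only $1.9\,n\ln n+O(n)$ comparisons on average. The full analysis is due to Wild, Nebel and Neininger [19], and their proof has three laborious parts.

- The recurrence for the means is solved by repeated differencing, following Sedgewick [16]. This gives a double sum, which must then be evaluated.
- The limit laws come from general theorems of the contraction method [15, 11]. Checking their hypotheses takes a concentration lemma for mixed hypergeometric distributions.
- The variances are integrals evaluated by computer algebra.

Later work uses similar tools. Neininger and Straub [12] treat another dual-pivot algorithm with the same double sum and the contraction method. Alternatively, the means can be obtained from a differential equation for their generating function [8, 2, 4], a route that also serves for more pivots [10].

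In this paper we replace all three parts. The recurrence is solved in a few lines, for arbitrary tolls and initial values. For the limit laws we give every node of the recursion tree an infinite word of colors, from which a call reads as many letters as it needs. The strong law of large numbers then gives the limit of each node's contribution. Deep nodes are negligible because two keys stay together in a partitioning step with probability at most $1/2$. The same argument yields the fixed-point equation and all covariances.

Several ingredients have earlier sources. Lemma 3.3 restates the frequency counts of [18, 19], including their crossing indicator $\delta$. Theorem 3.1 is a coefficient form of the ternary case of the exact transfer theorem of Fill and Kapur [4]; what we add is the short derivation. For classic Quicksort, the series for the limit is due to Rösler [14], and convergence to it on a common probability space was studied by Bindjeme and Fill [1] and by Grübel [6]. Routing keys by an independent sequence at each node is an idea from [3]. The strong law is applied to a dual-pivot toll in [12]. None of these results is assumed below. From [19] we take only the algorithm and the definitions of the costs.

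Section 1.1 gives these definitions, and Section 2 describes the input model. Section 3 derives the means and Section 4 the limit laws and variances. Two short appendices contain the routine sums and integrals.

### 1.1 Yaroslavskiy's Algorithm

Fix a threshold $M\ge1$. The keys are distinct.

```
Sort(left, right)                 // n = right − left + 1 keys
 1  if n ≤ M then InsertionSort(left, right); return
 2  p, q := the smaller and the larger of A[left], A[right]
 3  ℓ := left + 1;  k := ℓ;  g := right − 1
 4  while k ≤ g do
 5     if A[k] < p then
 6        swap A[k], A[ℓ];  ℓ := ℓ + 1
 7     else if A[k] ≥ q then
 8        while A[g] > q and k < g do g := g − 1
 9        if A[g] ≥ p then swap A[k], A[g]
10        else { swap A[k], A[g];  swap A[k], A[ℓ];  ℓ := ℓ + 1 }
11        g := g − 1
12     k := k + 1
13  ℓ := ℓ − 1;  g := g + 1
14  A[left] := A[ℓ];  A[ℓ] := p;  A[right] := A[g];  A[g] := q
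15  Sort(left, ℓ − 1);  Sort(ℓ + 1, g − 1);  Sort(g + 1, right)
```

A non-pivot key is *small*, *medium* or *large* if it lies below $p$, between $p$ and $q$, or above $q$. We number these colors $1,2,3$. Lines 5–12 maintain the following order of the non-pivot cells: small keys before $\ell$, medium keys from $\ell$ to $k-1$, unread and unmoved keys from $k$ to $g$, and large keys after $g$.

Within one partitioning step, let $f_5,f_8,f_9$ count the key comparisons in lines 5, 8 and 9, and let $f_6,f_{10}$ count the executions of lines 6 and 10. Let $f_*$ count the exits from line 8 caused by the failure of $k<g$. Let $B=1$ if initially $A[\mathit{left}]>A[\mathit{right}]$, and $B=0$ otherwise.

Insertionsort inserts the keys one after another, shifting larger keys to the right. On $j$ keys, let $e$ count its shifts and $d$ the insertions that stop before reaching the left end. Put $j^+=\max\{j,1\}$. The four costs are as follows.

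| Cost | Partitioning step | Insertionsort call |
|---|---|---|
| comparisons $C$ | $1+2f_5-f_6+f_8+f_9$ | $d+e$ |
| swaps $S$ | $2+f_6+f_9+f_{10}$ | $0$ |
| writes $W$ | $4+2f_6+2f_9+f_{10}$ | $e+j^+-1$ |
| Bytecodes $BC$ | $77-B+15f_5+9f_6+10f_8+11f_9+8f_{10}+3f_*$ | $4d+17e+20j^+-1$ |

As in [19], line 10 takes three writes. The Bytecode weights are the instruction counts of the compiled program in [19, Appendix C], with the six instructions common to all calls included in both columns. For $M=1$, Insertionsort is removed from that program, and a call on at most one key costs $6$ Bytecodes.

## 2 Preliminaries

We write $H_n=\sum_{i=1}^n1/i$ and $n^{\underline i}=n(n-1)\cdots(n-i+1)$, and we set $0\ln0=0$. The letter $Z$ stands for any of $C,S,W,BC$. The total cost on a random permutation of size $n$ is $Z_n$, and $\mu_n=\mathbb E Z_n$. The cost of the first partitioning step is the *toll* $T_n$.

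### 2.1 Input Model

Only the relative order of the keys matters, so we take them independent and uniform on $[0,1]$. The pivots cut this interval into pieces of lengths $D=(D_1,D_2,D_3)$. The vector $D$ is uniform on the simplex, and $B$ is an independent fair coin. Dirichlet's integral gives

$$\mathbb E\big[D_1^{s_1}D_2^{s_2}D_3^{s_3}\big]=\frac{2\,\Gamma(s_1+1)\Gamma(s_2+1)\Gamma(s_3+1)}{\Gamma(s_1+s_2+s_3+3)}\qquad(s_r>-1).\tag{2.1}$$

The colors of the $N=n-2$ other keys, read from left to right, form the *color word*. Given $D$ and $B$, its letters are independent and equal $r$ with probability $D_r$. Let $I_r$ be the number of letters $r$, and $I=(I_1,I_2,I_3)$. By (2.1),

$$\mathbb E I_r=\frac N3,\qquad \mathbb E[I_r(I_r-1)]=\frac{N(N-1)}6,\qquad \mathbb E[I_rI_{r'}]=\frac{N(N-1)}{12}\quad(r\ne r').\tag{2.2}$$

The ranks of the pivots form a uniformly random pair, so $\mathbb P[I_r=j]=(n-1-j)/\binom n2$ for $0\le j<n$.

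### 2.2 Randomness Preservation

The following fact is classical [7].

**Lemma 2.1.** *Given $D$, $B$ and the color word, the three subarrays are independent random permutations of sizes $I_1,I_2,I_3$.*

*Proof.* Under this conditioning the non-pivot keys are independent, and each is uniform on the interval of its color. The step rearranges them in a way that depends only on the word. ∎

## 3 Average Case Analysis

### 3.1 Solving the Recurrence

By Lemma 2.1, the sequences $y_n=\mu_n$ and $t_n=\mathbb E T_n$ satisfy

$$y_n=t_n+\frac6{n(n-1)}\sum_{j<n}(n-1-j)\,y_j\qquad(n>M).\tag{3.1}$$

For any sequence $y$, define

$$F_n=\sum_{j=0}^n(3n-2j)\,y_j,\qquad G_n=\sum_{j=0}^n(2n-3j)\,y_j,\qquad \lambda(y)=\frac{6F_M}{5M(M+1)(M+2)}.$$

**Theorem 3.1.** *If (3.1) holds, then for $n\ge\max\{M+1,4\}$,*

$$y_n=t_n+(n+1)\Big(\lambda(y)+\frac65\sum_{j=M+1}^{n-1}\frac{t_j}{(j+1)(j+2)}\Big)+\frac6{5n^{\underline4}}\Big((M-1)(M-2)G_M-\sum_{j=M+1}^{n-1}j^{\underline3}\,t_j\Big).$$

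*Proof.* Let $n>M$, and write $F=F_{n-1}$ and $G=G_{n-1}$. Then $F+G=5\sum_{j<n}(n-1-j)y_j$, so (3.1) reads

$$y_n=t_n+\frac{6(F+G)}{5n(n-1)}.\tag{3.2}$$

Together with $3F-2G=5(n-1)\sum_{j<n}y_j$, this gives

$$\begin{aligned}
F_n&=F+3\sum_{j<n}y_j+ny_n=\frac{n+2}{n-1}\,F+nt_n,\\
G_n&=G+2\sum_{j<n}y_j-ny_n=\frac{n-3}{n-1}\,G-nt_n.
\end{aligned}$$

Thus, in passing from $n-1$ to $n$, the quantity $F_n/(n(n+1)(n+2))$ increases by $t_n/((n+1)(n+2))$, and $(n-1)(n-2)G_n$ decreases by $n^{\underline3}t_n$. Sum these changes from $M+1$ to $n-1$ and substitute in (3.2). ∎

**Corollary 3.2.** *If $t_n=a(n+1)+\beta$ for $n>M$, then for $n\ge\max\{M+1,4\}$,*

$$y_n=\frac{6a}5(n+1)(H_{n+1}-H_{M+2})+\Big(\frac{19a}{25}+\frac{6\beta}{5(M+2)}+\lambda(y)\Big)(n+1)-\frac\beta2+\frac\rho{n^{\underline4}},$$

*where $\rho=\frac65\big((M-1)(M-2)G_M+\frac a5(M+2)^{\underline5}+\frac\beta4(M+1)^{\underline4}\big)$. In particular, $\rho=0$ for $M=2$.*

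*Proof.* The two sums in Theorem 3.1 equal

$$a(H_{n+1}-H_{M+2})+\beta\Big(\frac1{M+2}-\frac1{n+1}\Big)$$

and

$$\frac a5\big((n+1)^{\underline5}-(M+2)^{\underline5}\big)+\frac\beta4\big(n^{\underline4}-(M+1)^{\underline4}\big).\qquad∎$$

### 3.2 Execution Frequencies

Let $J=I_1+I_2$. Among the first $J$ letters of the color word, let $X$ be the number of large ones and $Y$ the number of small ones. Let $\delta=1$ if letter $J+1$ exists and is large, and $\delta=0$ otherwise.

**Lemma 3.3.** *We have*

$$f_5=J+\delta,\quad f_6=Y,\quad f_8=I_3,\quad f_9=X+\delta,\quad f_{10}=I_1-Y,\quad f_*=\delta.$$

*Proof.* Number the non-pivot cells $1,\dots,N$. When line 5 reads a large key, line 8 searches downwards from $g$ for a key that is not large. The search fails exactly when all of the cells $k,\dots,g$ hold large keys. In that case line 8 reads down to cell $k$ and exits through the test $k<g$, and the outer loop ends after this iteration.

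If a search fails, the $J$ keys that are not large fill the cells before $k$. Hence $k=J+1$ and $\delta=1$. If no search fails, the loop ends with $k=g+1=J+1$. The last cell read in line 8, if there is one, is then cell $J+1$, and it held a key that is not large. Hence $\delta=0$.

So $f_*=\delta$, line 5 reads the letters $1,\dots,J+\delta$, and line 8 reads the letters $J+1,\dots,N$, each once. Line 6 runs for every small letter read in line 5, and line 9 for every large one. Line 10 runs for every small letter read in line 8. ∎

The tolls are therefore given by the second column of Table 1. Given $I$, all arrangements of the word are equally likely. For $N\ge1$, the conditional means of $X,Y,\delta$ are thus $JI_3/N$, $JI_1/N$ and $I_3/N$. By (2.2), for $n\ge3$,

$$\mathbb E I_r=\frac{n+1}3-1,\qquad \mathbb E X=\frac{n+1}6-\frac23,\qquad \mathbb E Y=\frac{n+1}4-\frac23,\qquad \mathbb E\delta=\frac13.$$

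Hence $\mathbb E T_n=a(n+1)+\beta$ for $n\ge3$, with the following values. We put $\kappa=6a/5$.

**Table 1.** The tolls and their means.

| $Z$ | $T_n$ | $a$ | $\beta$ | $\kappa$ |
|---|---|---|---|---|
| $C$ | $n-1+J+X-Y+3\delta$ | $19/12$ | $-3$ | $19/10$ |
| $S$ | $2+I_1+X+\delta$ | $1/2$ | $2/3$ | $3/5$ |
| $W$ | $4+I_1+2X+Y+2\delta$ | $11/12$ | $5/3$ | $11/10$ |
| $BC$ | $77-B+23I_1+15I_2+10I_3+11X+Y+29\delta$ | $217/12$ | $181/6$ | $217/10$ |

### 3.3 Comparisons, Swaps, Writes and Bytecodes

**Theorem 3.4.** *For fixed $M\ge2$, write $\Lambda_n=(n+1)(H_{n+1}-H_{M+2})$. Up to errors $O(n^{-4})$,*

$$\begin{aligned}
\mathbb E C_n&=\tfrac{19}{10}\Lambda_n+\Big(\tfrac{124}{75}+\tfrac{3M}{20}-\tfrac{9+12H_{M+1}}{5(M+2)}\Big)(n+1)+\tfrac32,\\
\mathbb E S_n&=\tfrac35\Lambda_n+\Big(\tfrac{19}{50}+\tfrac4{5(M+2)}\Big)(n+1)-\tfrac13,\\
\mathbb E W_n&=\tfrac{11}{10}\Lambda_n+\Big(\tfrac{86}{75}+\tfrac{3M}{20}+\tfrac{18}{5(M+1)}-\tfrac{26}{5(M+2)}\Big)(n+1)-\tfrac56,\\
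\mathbb E\, BC_n&=\tfrac{217}{10}\Lambda_n+\Big(\tfrac{4259}{150}+\tfrac{51M}{20}+\tfrac{72}{M+1}-\tfrac{317+48H_{M+1}}{5(M+2)}\Big)(n+1)-\tfrac{181}{12}.
\end{aligned}$$

*For $M=1$ and $n\ge4$, we have exactly*

$$\begin{aligned}
\mathbb E C_n&=\tfrac{19}{10}(n+1)H_n-\tfrac{711}{200}n-\tfrac{31}{200},\\
\mathbb E S_n&=\tfrac35(n+1)H_n-\tfrac{47}{100}n-\tfrac{61}{300},\\
\mathbb E W_n&=\tfrac{11}{10}(n+1)H_n-\tfrac{139}{200}n-\tfrac{257}{600},\\
\mathbb E\, BC_n&=\tfrac{217}{10}(n+1)H_n-\tfrac{1993}{200}n-\tfrac{2009}{600}.
\end{aligned}$$

*Proof.* For $M\ge2$, insert Table 1 and the values of $\lambda$ from Appendix A into Corollary 3.2. The corollary also gives the error term exactly.

For $M=1$, regard $\mu_2$ as an initial value and apply the corollary with threshold $2$, where $\rho=0$. Since $H_4=25/12$, we get

$$\mu_n=\kappa(n+1)H_n+\Big(\frac{3\beta+3\mu_0+2\mu_1+\mu_2}{10}-\frac{87a}{50}\Big)(n+1)+\kappa-\frac\beta2.$$

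For $C,S,W,BC$, the triple $(\mu_0,\mu_1,\mu_2)$ is $(0,0,1)$, $(0,0,2)$, $(0,0,4)$ and $(6,6,\frac{189}2)$, respectively. ∎

## 4 Distribution of Costs

Let $u=D_1+D_2$ and $h=\sum_rD_r\ln D_r$. For each cost put $\varphi_Z(D)=\tau_Z+\kappa h$, with $\kappa$ from Table 1 and

$$\begin{aligned}
\tau_C&=1+u(D_2+2D_3),&\tau_S&=D_1+uD_3,\\
\tau_W&=D_1+u(D_1+2D_3),&\tau_{BC}&=24+(D_3-9)D_2-2D_3(5D_3+2).
\end{aligned}$$

These four polynomials are the linear parts of the tolls in Table 1, after the substitution of $1,D_r,uD_3,uD_1$ for $n,I_r,X,Y$.

### 4.1 The Cost as a Sum over the Recursion Tree

A *seed* $\omega$ consists of a vector $D$, a coin $B$, an *infinite* color word whose letters are independent with law $D$ given $D$, and one random permutation of each size $j\le M$. A call of size $j>M$ takes $T_j$ and $I$ from $B$ and the first $j-2$ letters. A call of size $j\le M$ runs Insertionsort on the permutation of size $j$. Define

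$$\Delta(j,\omega)=\begin{cases}T_j+\mu_{I_1}+\mu_{I_2}+\mu_{I_3}-\mu_j,&j>M,\\ (\text{cost of the Insertionsort call})-\mu_j,&j\le M.\end{cases}$$

**Lemma 4.1.** *There is a constant $K$ such that, for all $j$,*

$$\mathbb E\Delta(j,\omega)=0\qquad\text{and}\qquad\Delta(j,\omega)^2\le Kj(j-1).$$

*Moreover, $\Delta(j,\omega)/j\to\varphi_Z(D)$ almost surely as $j\to\infty$.*

*Proof.* The mean is zero by (3.1) for $j>M$, and by definition for $j\le M$. For $j\le1$ the cost is deterministic, so $\Delta=0$.

By Theorem 3.4, $\mu_{m-1}=\kappa m\ln m+cm+\varepsilon_m$ for a constant $c$, where $\varepsilon_m=o(m)$. Let $j>M$, and put $m=j+1$ and $m_r=I_r+1$. Since $m_1+m_2+m_3=m$,

$$\Delta(j,\omega)=T_j+\kappa m\sum_r\frac{m_r}m\ln\frac{m_r}m+\Big(\sum_r\varepsilon_{m_r}-\varepsilon_m\Big).\tag{4.1}$$

Uniformly in $\omega$, the first two terms are $O(j)$ and the last is $o(j)$. This proves the bound.

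By the strong law of large numbers, applied given $D$, the proportion of letters $r$ among the first $i$ letters tends to $D_r$ almost surely. Taking $i=j-2$ gives $I_r/j\to D_r$, so $J/j\to u>0$. Taking $i=J$ then gives $X/j\to uD_3$ and $Y/j\to uD_1$. Hence $T_j/j\to\tau_Z$, and (4.1) gives the limit. ∎

Give each node $v$ of the infinite ternary tree an independent seed $\omega_v$, with vector $D^v$. We write $|v|$ for the depth of $v$, and $v1,v2,v3$ for its children. The root has size $n$. If $v$ has size $n_v>M$, its children have the sizes $I_1,I_2,I_3$ determined by $n_v$ and $\omega_v$. Otherwise its children are not called, and we give them size $0$.

By Lemma 2.1 and induction on $n$, the total costs of the calls have the joint law of $(C_n,S_n,W_n,BC_n)$. We use this version from now on. The means of the subproblems cancel between parents and children, so

$$Z_n-\mu_n=\sum_v\Delta(n_v,\omega_v).\tag{4.2}$$

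Only finitely many terms are nonzero.

### 4.2 Limit Laws

**Theorem 4.2.** *For every fixed $M\ge1$, jointly for the four costs,*

$$\frac{Z_n-\mathbb E Z_n}n\longrightarrow Z^*$$

*in distribution and with all second and mixed second moments. Among centered laws of finite variance, the law of $Z^*$ is the unique solution of*

$$V\overset{\mathcal D}=\varphi_Z(D)+\sum_{r=1}^3D_rV^{(r)},\tag{4.3}$$

*where the $V^{(r)}$ are copies of $V$, independent of each other and of $D$. For any two costs $Z,Z'$,*

$$\operatorname{Cov}(Z_n,Z'_n)/n^2\longrightarrow2\operatorname{Cov}(\varphi_Z,\varphi_{Z'}).\tag{4.4}$$

*Proof.* Put $\xi_{v,n}=\Delta(n_v,\omega_v)/n$. Let $L_v=1$ at the root and $L_{vr}=L_vD^v_r$.

*Each term converges.* The strong law and induction on $|v|$ give $n_v/n\to L_v>0$ almost surely. By Lemma 4.1,

$$\xi_{v,n}\longrightarrow\xi_v:=L_v\,\varphi_Z(D^v)$$

almost surely. Since $\xi_{v,n}^2\le K$, the convergence also holds in $L_2$.

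*The terms are centered and orthogonal.* The size $n_v$ does not depend on $\omega_v$. Neither does $\xi_{v',n}$, if $v'\ne v$ and $|v'|\le|v|$. Integrating over $\omega_v$ first gives $\mathbb E\xi_{v,n}=0$ and $\mathbb E[\xi_{v,n}\xi_{v',n}]=0$. This also applies when the two factors belong to different costs. Both properties pass to the limits $\xi_v$.

*Deep levels are negligible.* By (2.2),

$$\mathbb E\Big[\sum_rn_{vr}(n_{vr}-1)\Bigm|n_v\Big]\le\tfrac12\,n_v(n_v-1).$$

Orthogonality and Lemma 4.1 therefore give, for every depth $i$,

$$\Big\|\sum_{|v|=i}\xi_{v,n}\Big\|_2^2\le\frac K{n^2}\sum_{|v|=i}\mathbb E[n_v(n_v-1)]\le K\,2^{-i}.$$

Each level sum converges in $L_2$, and the norms have the summable bound $\sqrt K\,2^{-i/2}$. We may thus pass to the limit in (4.2) level by level:

$$\frac{Z_n-\mu_n}n\ \xrightarrow{\;L_2\;}\ Z^*:=\sum_{i\ge0}\sum_{|v|=i}L_v\,\varphi_Z(D^v).\tag{4.5}$$

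All four costs are defined on the same space, so this proves the convergence claims.

*The limit.* Separating the root from its three subtrees in (4.5) gives (4.3). Since $\mathbb E\sum_rD_r^2=\frac12$, we have $\sum_{|v|=i}\mathbb E L_v^2=2^{-i}$. Orthogonality then gives

$$\mathbb E[Z^*Z'^*]=\sum_{i\ge0}2^{-i}\,\mathbb E[\varphi_Z\varphi_{Z'}].$$

This is (4.4), because $\varphi_Z$, the limit term at the root, is centered.

Finally, let $V$ be any centered solution of (4.3) with finite variance. Iterating the equation $i$ times gives

$$V\overset{\mathcal D}=\sum_{|v|<i}\xi_v+\sum_{|v|=i}L_vV_v,$$

where the $V_v$ are copies of $V$, independent of each other and of the seeds. The last sum has second moment $2^{-i}\,\mathbb EV^2\to0$. Hence $V\overset{\mathcal D}=Z^*$. ∎

### 4.3 Variances and Covariance

**Theorem 4.3.** *For every fixed $M\ge1$, we have $\operatorname{Var}(Z_n)\sim\sigma_Z^2n^2$ and $\operatorname{Cov}(C_n,S_n)\sim\sigma_{C,S}\,n^2$, where*

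$$\begin{aligned}
\sigma_C^2&=\tfrac{2231}{360}-\tfrac{361}{600}\pi^2,&
\sigma_S^2&=\tfrac7{10}-\tfrac3{50}\pi^2,\\
\sigma_W^2&=\tfrac{4267}{1800}-\tfrac{121}{600}\pi^2,&
\sigma_{BC}^2&=\tfrac{1469983}{1800}-\tfrac{47089}{600}\pi^2,\\
\sigma_{C,S}&=\tfrac{28}{15}-\tfrac{19}{100}\pi^2.
\end{aligned}$$

*The correlation of $C_n$ and $S_n$ therefore tends to $-0.0512\ldots$*

*Proof.* Let $w=D_1-D_2$. Then

$$\begin{aligned}
\tau_C&=1+2u-\tfrac32u^2-\tfrac12uw,&
\tau_S&=\tfrac32u-u^2+\tfrac12w,\\
\tau_W&=\tfrac52u-\tfrac32u^2+\tfrac12w+\tfrac12uw,&
\tau_{BC}&=10+20u-\tfrac{21}2u^2+4w+\tfrac12uw.
\end{aligned}$$

Exchanging $D_1$ and $D_2$ fixes $u$ and $h$ and changes the sign of $w$. So $(u,u^2,h)$ is uncorrelated with $(w,uw)$. By Appendix B, the covariance matrices of these two vectors are

$$\begin{pmatrix}\frac1{18}&\frac1{15}&0\\[2pt] \frac1{15}&\frac1{12}&\frac1{120}\\[2pt] 0&\frac1{120}&\frac{31}{36}-\frac{\pi^2}{12}\end{pmatrix}
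\qquad\text{and}\qquad
\begin{pmatrix}\frac16&\frac2{15}\\[2pt] \frac2{15}&\frac19\end{pmatrix}.\tag{4.6}$$

Let $\alpha$ and $\alpha'$ be the coefficients of $u^2$ in $\tau_Z$ and $\tau_{Z'}$. The limit in (4.4) is then

$$2\operatorname{Cov}(\tau_Z,\tau_{Z'})+\frac{\kappa\alpha'+\kappa'\alpha}{60}+\kappa\kappa'\Big(\frac{31}{18}-\frac{\pi^2}6\Big),$$

and (4.6) gives the following values.

| $Z,Z'$ | $2\operatorname{Cov}(\tau_Z,\tau_{Z'})$ | $(\kappa\alpha'+\kappa'\alpha)/60$ | $\kappa\kappa'$ |
|---|---|---|---|
| $C,C$ | $3/40$ | $-19/200$ | $361/100$ |
| $S,S$ | $1/10$ | $-1/50$ | $9/25$ |
| $W,W$ | $41/120$ | $-11/200$ | $121/100$ |
| $BC,BC$ | $531/40$ | $-1519/200$ | $47089/100$ |
| $C,S$ | $-1/20$ | $-7/150$ | $57/50$ |

Inserting them proves the theorem. ∎

## 5 Conclusion

Theorems 3.4, 4.2 and 4.3 contain the means, limit laws, variances and covariance found in [19]. The limit law for writes and the joint convergence of all four costs come with no further argument.

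The control flow of the algorithm enters only through Lemma 3.3. The same proof therefore covers any other weighting of the six frequencies, such as an instruction count for a different machine.

## Appendix A: Insertionsort

On a random permutation of size $j$, the number $e$ of shifts is the number of inversions, so $\mathbb Ee=j(j-1)/4$. The $i$th key reaches the left end with probability $1/i$, so $\mathbb Ed=j-H_j$.

We use the power sums and the identity

$$\sum_{j\le M}\binom jiH_j=\binom{M+1}{i+1}\Big(H_{M+1}-\frac1{i+1}\Big)$$

from [5, (6.70)], for $i=0,1$. They give the following values.

| $y_j$ | $1$ | $j$ | $j(j-1)$ | $H_j$ | $\mathbf 1_{\{j=0\}}$ |
|---|---|---|---|---|---|
| $\frac{F_M}{M(M+1)}$ | $2$ | $\frac{5M-2}6$ | $\frac{(M-1)(3M-2)}6$ | $2H_{M+1}-\frac52$ | $\frac3{M+1}$ |

Multiplying by $6/(5(M+2))$, we obtain

$$\begin{aligned}
\lambda(1)&=\frac{12}{5(M+2)},&
\lambda(j^+)&=1+\frac{18}{5(M+1)}-\frac6{M+2},\\
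\lambda(\mathbb Ed)&=1+\frac{3-12H_{M+1}}{5(M+2)},&
\lambda(\mathbb Ee)&=\frac{3M-11}{20}+\frac6{5(M+2)}.
\end{aligned}$$

The functional $\lambda$ is linear, and each Insertionsort cost in Section 1.1 is a linear combination of $1$, $j^+$, $d$ and $e$.

## Appendix B: The Matrices (4.6)

The variable $u$ has density $2x$ on $[0,1]$. Given $u$, the variable $w$ is uniform on $[-u,u]$. Hence

$$\mathbb Eu^i=\frac2{i+2},\qquad\mathbb E[u^iw^2]=\frac2{3(i+4)},$$

which gives all entries that do not involve $h$.

For the others, differentiate (2.1). Let the $s_r$ be nonnegative integers, and put $s=s_1+s_2+s_3+2$, $\Pi=D_1^{s_1}D_2^{s_2}D_3^{s_3}$ and $\zeta_i=\sum_{j>i}j^{-2}$. Then

$$\begin{aligned}
\mathbb E[\Pi\ln D_r]&=\mathbb E\Pi\cdot(H_{s_r}-H_s),\\
\mathbb E[\Pi\ln D_r\ln D_{r'}]&=\mathbb E\Pi\cdot\big((H_{s_r}-H_s)(H_{s_{r'}}-H_s)+\mathbf 1_{\{r=r'\}}\zeta_{s_r}-\zeta_s\big).
\end{aligned}$$

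With $\zeta_4=\frac{\pi^2}6-\frac{205}{144}$, we find

$$\begin{aligned}
\mathbb Eh&=H_1-H_3=-\tfrac56,\\
\mathbb E[D_3^2h]&=\tfrac1{10}(H_3-H_5)+\tfrac1{15}(H_1-H_5)=-\tfrac{47}{360},\\
\mathbb Eh^2&=\tfrac12\big((H_2-H_4)^2+\tfrac19+\tfrac1{16}\big)+\tfrac12\big((H_1-H_4)^2-\zeta_4\big)=\tfrac{14}9-\tfrac{\pi^2}{12}.
\end{aligned}$$

Thus $\operatorname{Var}h=\frac{31}{36}-\frac{\pi^2}{12}$. The three covariances $\operatorname{Cov}(h,D_r)$ are equal and add up to zero, so they vanish. Since $u=1-D_3$, it follows that $\operatorname{Cov}(h,u)=0$ and

$$\operatorname{Cov}(h,u^2)=\operatorname{Cov}(h,D_3^2)=-\tfrac{47}{360}+\tfrac5{36}=\tfrac1{120}.$$
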